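\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}

\DeclareMathOperator{\gr}{gr}
\newcommand{\ov}{\overline}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notn}{Notation}

\numberwithin{equation}{section}

\title[Invariants of reversing automorphisms]
{Invariants of reversing automorphisms\\ and a central perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jordan and Sasom determined the invariants of the reversing automorphisms
of the quantum torus, of the localized enveloping algebra of the
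two-dimensional non-abelian Lie algebra, and of their generic versions. Each
ring of invariants is $T/gT$, where $T$ has three generators and a PBW basis
and $g$ is central. We give one short proof for all four algebras. A
perturbation of the generating invariants preserves the relations of $T$ and
sends $g$ to a central indeterminate. A count of ranks shows that the
resulting homomorphism is injective, so the PBW basis and the centrality of
$g$ need no separate verification. Setting the indeterminate equal to zero
gives the ring of invariants.
\end{abstract}

\maketitle

\section{Introduction}

\begin{notn}
The letter $k$ stands for a commutative domain, $\F$ for a field and $\N_0$
for $\{0,1,2,\ldots\}$. In a skew Laurent polynomial ring
$R[x^{\pm1};\alpha]$ the multiplication rule is $xr=\alpha(r)x$.
\end{notn}

An involution $\theta$ of $S=R[x^{\pm1};\alpha]$ is called \emph{reversing}
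if it preserves $R$ and inverts $x$. Jordan and Sasom \cite{JS} computed the
fixed ring $S^\theta$ for the localized enveloping algebra, in which
$xy-yx=x$, for the quantum torus, in which $xy=qyx$, and for the versions of
these with a central indeterminate as parameter. In each case they give an
algebra $T$, with three generators and three relations over the ring of
parameters, and an element $g\in T$. Their main result is that $T$ has a PBW
basis, that $g$ is central and that $S^\theta\simeq T/gT$.

The proof in \cite{JS} treats the two families separately. The basis comes
from the construction of a skew derivation in one family and from the Diamond
Lemma in the other. Centrality is checked by expanding commutators in $T$.
Next $T/gT$ is shown to be a domain, which for the torus takes further
applications of the Diamond Lemma and an associated graded ring. Finally
Gelfand--Kirillov dimension and heights of primes identify the kernel of
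$T\to S^\theta$.

Here all these steps are replaced by the study of one homomorphism $\phi$,
shown in Figure~\ref{square}, where $K$ is the quotient field of $R$ and $z$
is a central indeterminate. It is obtained from the generating invariants by
replacing $x^{-1}$ with $x^{-1}h$, for an element $h\in K[z]$ that has the
same form in both families, and it satisfies $\phi(g)=z$. The only
calculations are those which check the three relations and the value of $g$.
Their case $z=0$ is needed just to define the map $T/gT\to S^\theta$, and $z$
adds one evident term. No commutator with $g$ is expanded, no ambiguity is
resolved, and nothing is assumed beyond the definition of skew polynomial
rings and the rank of a module over a commutative domain. The assumptions
made for the torus in \cite{JS}, that $q$ is not a root of unity and that the
characteristic is not $2$, are not needed.

\begin{figure}[h]
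\[
\begin{CD}
T @>\phi>> K[z][x^{\pm1};\alpha]\\
@VVV @VV{z\mapsto0}V\\
T/gT\simeq S^\theta @>\subset>> K[x^{\pm1};\alpha]
\end{CD}
\]
\caption{Perturbation and specialization}
\label{square}
\end{figure}

Several of the ingredients are known. The closest earlier argument is that
of Boddington \cite[Theorem 4.3]{Bod}, see also \cite{Har}. He presents the
deformations of type $D$ Kleinian singularities by mapping them to a skew
Laurent polynomial ring over $\mathbb C(y)$, with $x^{-1}$ multiplied by a
rational function, and comparing leading terms. Our element $h$, the normal
words of Section~\ref{words} and the independence argument in
Lemma~\ref{leading} are counterparts of his. Koornwinder
\cite[Theorem 2.2]{Koo} argues in a similar spirit for the $q$-difference
operators that represent Zhedanov's Askey--Wilson algebra \cite{Zhe}. Both
arguments concern a factor algebra, in which the central element already has
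a scalar value. For the torus, the presentation of $S^\theta$ can also be
reached topologically, by combining Bullock and Przytycki \cite{BP} with
Frohman and Gelca \cite{FG}. In that setting $T$ is a form of
$U_q'(so_3)$, or of the skein algebra of the punctured torus. Its PBW basis is
obtained by the Diamond Lemma in \cite[\S2.4]{Coo}, and realizations in
quantum tori and their localizations appear in \cite{Ior,DS}. Thus we do not
claim that realizing $T$ by difference operators is new. The simplification
lies in the common formula for $h$ and in the count of ranks, by which one
leading-term argument settles the structure of $T$ as well as that of $T/gT$.

Section~\ref{examples} sets out the two families and Section~\ref{perturb}
constructs $\phi$. Two lemmas, on spanning sets and on leading terms, occupy
Section~\ref{words}. The main result, Theorem~\ref{main}, is proved in
Section~\ref{invariants}, which ends by matching it with the statements
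in \cite{JS}.

\section{The two families of reversible rings}\label{examples}

Let $\alpha$ and $\gamma$ be $k$-automorphisms of a commutative $k$-algebra
$R$ such that $\gamma^2=1$ and $\gamma\alpha=\alpha^{-1}\gamma$. The reversing
automorphism of $S=R[x^{\pm1};\alpha]$ is then given by
$\theta(\sum r_ix^i)=\sum\gamma(r_i)x^{-i}$. In each example below we specify
these data, an element $a\in R$, the algebra $T$ and the element $g$. We also
give the generators $x_2,x_3$ second names $b,c$, so that the two examples
can be handled together.

\begin{example}[The localized enveloping algebra]\label{env}
Suppose that $2\neq0$ in $k$ and let $t\in k$. Put
\[
R=k[y],\qquad \alpha(y)=y+t,\qquad \gamma(y)=-y,\qquad a=y^2.
\]
The $k$-algebra $T$ has generators $x_1,x_2,x_3$ and relations
\begin{align}
x_1x_2&=x_2x_1-2tx_3x_1+3t^2x_2+2t^3x_3,\label{E1}\\
x_1x_3&=x_3x_1-t^2x_3-2tx_2,\label{E2}\\
x_2x_3&=x_3x_2-tx_3^2+4t.\label{E3}
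\end{align}
Put $g=(4-x_3^2)x_1+x_2^2+3tx_3x_2+t^2x_3^2+4t^2$, $b=x_3$ and $c=x_2$.
\end{example}

\begin{example}[The quantum torus]\label{torus}
Let $q$ be a unit of $k$. Put
\[
R=k[y^{\pm1}],\qquad \alpha(y)=qy,\qquad \gamma(y)=y^{-1},\qquad a=y+y^{-1}.
\]
The $k$-algebra $T$ has generators $x_1,x_2,x_3$ and relations
\begin{align}
x_1x_2&=qx_2x_1+(1-q^2)x_3,\label{Q1}\\
x_1x_3&=q^{-1}x_3x_1+(1-q^{-2})x_2,\label{Q2}\\
x_2x_3&=qx_3x_2+(q^{-1}-q)x_1.\label{Q3}
\end{align}
Put $g=x_3x_2x_1-qx_3^2-q^{-2}x_2^2-x_1^2+2(1+q^{-2})$, $b=x_2$ and $c=x_3$.
\end{example}

From now on we are in one of these two examples. Let $A$ be the polynomial
ring $k[a]$ and let $\Delta=y-\gamma(y)$, which is non-zero. We have
$R=A+Ay$: in the first example $y^2=a$, and in the second $y^2=ay-1$ and
$y^{-1}=a-y$. If $r=u+vy$ with $u,v\in A$ then $r-\gamma(r)=v\Delta$. Hence
\begin{equation}\label{ranktwo}
R=A\oplus Ay\qquad\text{and}\qquad R^\gamma=A.
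\end{equation}

\section{Perturbing the invariants}\label{perturb}

Let $K$ be the quotient field of $R$. Extend $\alpha$ and $\gamma$ to $K[z]$
so that they fix $z$. Then $z$ is central in the domain
$D=K[z][x^{\pm1};\alpha]$.

\begin{defn}
Let $\lambda=-1$ in Example~\ref{env} and $\lambda=q$ in
Example~\ref{torus}. For $r\in K[z]$ and $n\in\N_0$, put
\[
h=1+\frac{\lambda z}{\Delta\,\alpha(\Delta)},\qquad \ov x=x^{-1}h,\qquad
s_n(r)=rx^n+\gamma(r)\ov x^{\,n}.
\]
\end{defn}

For $r\in R$, setting $z=0$ in $s_n(r)$ gives the invariant
$rx^n+\gamma(r)x^{-n}$ used in \cite[\S2]{JS}.

\begin{lemma}\label{products}
Let $r,r'\in K[z]$ and $u,v\in A$. Then
\begin{gather}
us_n(r)=s_n(ur),\qquad s_n(r)u=s_n(r\alpha^n(u)),\label{linear}\\
s_1(r)s_1(r')=s_2\bigl(r\alpha(r')\bigr)
 +s_0\bigl(hr\,\alpha\gamma(r')\bigr),\label{quadratic}\\
s_0\bigl(h(u+vy)\alpha(\Delta)\bigr)
 =s_0\bigl((u+vy)\alpha(\Delta)\bigr)+\lambda vz.\label{trace}
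\end{gather}
\end{lemma}

\begin{proof}
We have $\ov xr=\alpha^{-1}(r)\ov x$, $\gamma(u)=u$ and
$\alpha^{-n}(u)=\gamma\alpha^n(u)$, which give \eqref{linear}. Since
$\gamma(\Delta)=-\Delta$, both $\gamma$ and $\alpha^{-1}$ send
$\Delta\alpha(\Delta)$ to $\Delta\alpha^{-1}(\Delta)$. So $x\ov x=h$ and
$\ov xx=\alpha^{-1}(h)=\gamma(h)$, and the left side of \eqref{quadratic} is
\[
r\alpha(r')x^2+\gamma(r)\,\alpha^{-1}\gamma(r')\ov x^{\,2}
+hr\,\alpha\gamma(r')+\gamma(h)\gamma(r)\alpha^{-1}(r').
\]
This is the right side, because $\gamma\alpha=\alpha^{-1}\gamma$. Lastly,
\eqref{trace} holds because $s_0((u+vy)/\Delta)=v$.
\end{proof}

\begin{prop}\label{phi}
There is a $k$-algebra homomorphism $\phi:T\to D$ with
\[
\phi(x_1)=a,\qquad \phi(b)=s_1(1),\qquad \phi(c)=s_1(y),
\]
and it satisfies $\phi(g)=z$.
\end{prop}

\begin{proof}
Substitute the proposed images for the generators. By \eqref{linear}, the
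relations \eqref{E1}, \eqref{E2}, \eqref{Q1} and \eqref{Q2} are the results
of applying $s_1$ to the identities
\begin{align*}
y^3&=y(y+t)^2-2t(y+t)^2+3t^2y+2t^3,\\
y^2&=(y+t)^2-t^2-2ty,\\
y+y^{-1}&=q(qy+q^{-1}y^{-1})+(1-q^2)y,\\
y^2+1&=q^{-1}y(qy+q^{-1}y^{-1})+(1-q^{-2}).
\end{align*}
For the third relation and for $g$, expand term by term using
\eqref{quadratic} and \eqref{linear}. The argument of $s_2$ is zero each
time, and \eqref{trace} evaluates what is left. In Example~\ref{env}, where
$\alpha(\Delta)=2(y+t)$,
\begin{align*}
x_2x_3-x_3x_2+tx_3^2
&\mapsto s_2\bigl(y-(y+t)+t\bigr)+s_0\bigl(h(y+(y+t)+t)\bigr)\\
&=s_0\bigl(h\alpha(\Delta)\bigr)=4t,\\
g-4x_1-4t^2
&\mapsto s_2\bigl(-(y+2t)^2+y(y+t)+3t(y+t)+t^2\bigr)\\
&\qquad+s_0\bigl(h(-y^2-y(y+t)-3t(y+t)+t^2)\bigr)\\
&=s_0\bigl(-h(y+t)\alpha(\Delta)\bigr)=z-4a-4t^2.
\end{align*}
In Example~\ref{torus}, where $\alpha(\Delta)=qy-q^{-1}y^{-1}$,
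\begin{align*}
x_2x_3-qx_3x_2
&\mapsto s_2(qy-qy)+s_0\bigl(h(q^{-1}y^{-1}-qy)\bigr)\\
&=s_0\bigl(-h\alpha(\Delta)\bigr)=(q^{-1}-q)a,\\
g+x_1^2-2(1+q^{-2})
&\mapsto s_2\bigl(y(q^2y+q^{-2}y^{-1})-q^2y^2-q^{-2}\bigr)\\
&\qquad+s_0\bigl(h(ya-1-q^{-2})\bigr)\\
&=s_0\bigl(hq^{-1}y\alpha(\Delta)\bigr)=z+a^2-2(1+q^{-2}).\qedhere
\end{align*}
\end{proof}

For $\kappa\in k$, let $\phi_\kappa:T\to K[x^{\pm1};\alpha]$ be $\phi$
followed by the substitution $z\mapsto\kappa$. Then $\phi_\kappa(g)=\kappa$.
The map $\phi_0$ sends $x_1,b,c$ to
\[
a,\qquad x+x^{-1},\qquad yx+\gamma(y)x^{-1},
\]
so $\phi_0(T)\subseteq S^\theta$. We identify $k[x_1]\subseteq T$ with $A$
by means of $\phi$. Thus $\phi$ and each $\phi_\kappa$ are maps of right
$A$-modules.

\begin{rmk}
The shape of $h$ is dictated by the proof. Formula \eqref{quadratic} needs
$\alpha^{-1}(h)=\gamma(h)$, and the third relation needs
$s_0((h-1)\alpha(\Delta))=0$. Together these say that
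$(h-1)\Delta\alpha(\Delta)$ is fixed by both $\alpha$ and $\gamma$. The
equations $x\ov x=h$ and $\ov xx=\alpha^{-1}(h)$ are those of a generalized
Weyl algebra \cite{Bav}, as in \cite{Bod}.
\end{rmk}

\section{Spanning sets and leading terms}\label{words}

Let $M=bA+cA\subseteq T$ and $T_n=A+M+\cdots+M^n$. In both examples the
first two relations show that $AM\subseteq M$. It follows that $M^n$ is
generated, as a right $A$-module, by the words of length $n$ in $b$ and $c$,
that $T_mT_n\subseteq T_{m+n}$ and that $T=\bigcup T_n$. Note that
$g\in T_2$.

\begin{defn}
The \emph{normal words} are the words $b^jc^\epsilon$ with $j\in\N_0$ and
$\epsilon\in\{0,1\}$. The right $A$-submodule of $T$ that they generate is
denoted by $N$.
\end{defn}

\begin{lemma}\label{span}
{\rm(i)} The monomials $x_3^ix_2^j$ with $i+j\le n$ generate $T_n$ as a right
$A$-module.

{\rm(ii)} If $\kappa\in k$ and $I$ is the ideal of $T$ generated by
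$g-\kappa$ then $T=N+I$.
\end{lemma}

\begin{proof}
(i) By the third relation, $x_2x_3\in kx_3x_2+kx_3^2+A$. Order words
alphabetically, with $x_3$ before $x_2$. Modulo $T_{n-1}$, a word of length
$n$ containing $x_2x_3$ is then a $k$-linear combination of earlier words of
length $n$. The result follows by induction on length and order.

(ii) The third relation gives $cb\in bM+A$. The coefficient of $c^2$ in $g$
is a unit of $k$ and all other terms of $g$ lie in $bM+cbA+A$, so
$c^2\in bM+A+I$. Therefore $M^2\subseteq bM+A+I$ and, for $n\geq2$,
\[
M^n\subseteq bM^{n-1}+M^{n-2}+I.
\]
As $A+M\subseteq N$ and $bN\subseteq N$, induction gives $M^n\subseteq N+I$
for all $n$.
\end{proof}

\begin{lemma}\label{leading}
For each $\kappa\in k$, the images of the normal words under $\phi_\kappa$
are right linearly independent over $A$. Moreover $\phi_0(N)=S^\theta$.
\end{lemma}

\begin{proof}
For $n\geq1$ the normal words of length $n$ are $b^n$ and $b^{n-1}c$, and for
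$u,v\in A$,
\begin{equation}\label{top}
\phi_\kappa(b^nu+b^{n-1}cv)
=x^n\bigl(u+\alpha^{-1}(y)v\bigr)+\text{terms of lower degree in }x.
\end{equation}
Here $\alpha^{-1}(y)$ is $y-t$ or $q^{-1}y$, so $\{1,\alpha^{-1}(y)\}$ is an
$A$-basis of $R$ by \eqref{ranktwo}. Independence follows on applying
\eqref{top} to the longest words in a supposed relation.

Now let $0\neq w\in S^\theta$ have leading term $x^nr$, where $r\in R$. Since
$\theta$ negates exponents of $x$, all exponents in $w$ lie between $-n$ and
$n$, and $n\geq0$. If $n=0$ then $w\in R^\gamma=A$. Otherwise \eqref{top}
supplies an element of $\phi_0(N)\subseteq S^\theta$ with the same leading
term as $w$. Subtract it and use induction on $n$.
\end{proof}

\section{Invariants for the enveloping algebra and the quantum torus}
\label{invariants}

\begin{theorem}\label{main}
Let $S$, $\theta$, $T$ and $g$ be as in Example~\ref{env} or
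Example~\ref{torus}.

{\rm(i)} The map $\phi$ is injective, and $T$ is a domain with $k$-basis
$\{x_3^ix_2^jx_1^\ell:i,j,\ell\in\N_0\}$.

{\rm(ii)} The element $g$ is central in $T$, and $T/(g-\kappa)T$ is a domain
for every $\kappa\in k$.

{\rm(iii)} The map $\phi_0$ induces an isomorphism $T/gT\simeq S^\theta$.
\end{theorem}

\begin{proof}
(i) Fix $n$ and let $d$ be the number of pairs $(i,j)\in\N_0^2$ with
$i+j\le n$. The monomials in Lemma~\ref{span}(i) define a surjection of right
$A$-modules $\rho:A^d\to T_n$. Writing $i=\epsilon+2m$, we see that there are
also $d$ expressions
\[
b^jc^\epsilon g^m\qquad(j,m\in\N_0,\ \epsilon\in\{0,1\},\ j+\epsilon+2m\le n),
\]
and they all lie in $T_n$. Their images $\phi(b^jc^\epsilon)z^m$ are right
linearly independent over $A$. Indeed, in a non-trivial relation we could
cancel the lowest power $z^m$ with a non-zero coefficient and then set $z=0$,
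contradicting Lemma~\ref{leading}.

So the image of $\phi\rho$ has rank at least $d$ over the commutative domain
$A$. Its kernel therefore has rank $0$ and, being contained in $A^d$, is
zero. Hence $\rho$ is bijective and $\phi$ is injective on $T_n$. This holds
for all $n$, so $T$ has the stated basis and embeds in the domain $D$.

(ii) As $\phi$ is injective and $\phi(g)=z$ is central, $g$ is central. By
Lemma~\ref{span}(ii), $T=N+(g-\kappa)T$. The map $\phi_\kappa$ vanishes on
the second summand and, by Lemma~\ref{leading}, is injective on the first.
Thus $\ker\phi_\kappa=(g-\kappa)T$, and $T/(g-\kappa)T$ embeds in the domain
$K[x^{\pm1};\alpha]$.

(iii) We have just seen that $\ker\phi_0=gT$, and
$\phi_0(T)=\phi_0(N)=S^\theta$ by Lemma~\ref{leading}.
\end{proof}

The skew polynomial structures found in \cite{JS} can now be read off from
the basis.

\begin{cor}\label{ore}
{\rm(i)} In Example~\ref{env}, $T=k[x_3][x_2;\delta][x_1;\sigma,\delta_1]$,
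where $\delta$ is a derivation, $\sigma$ is an automorphism and $\delta_1$ is
a $\sigma$-derivation.

{\rm(ii)} In Example~\ref{torus}, filter $T$ by giving $x_2$ and $x_3$ degree
$1$ and $x_1$ degree $e\in\{0,1\}$. Then $\gr T$ is an iterated skew
polynomial ring $k[y_3][y_2;\sigma][y_1;\sigma_1,\delta]$, where $\sigma$ and
$\sigma_1$ are automorphisms, with defining relations
\begin{gather*}
y_2y_3=qy_3y_2,\qquad y_1y_2=qy_2y_1+(1-e)(1-q^2)y_3,\\
y_1y_3=q^{-1}y_3y_1+(1-e)(1-q^{-2})y_2.
\end{gather*}
\end{cor}

\begin{proof}
Let $C$ be a subalgebra of a $k$-algebra and let $w$ be an element whose
powers are left linearly independent over $C$. The elements $u\in C$ with
$wu\in Cw+C$ form a subalgebra. If this contains generators of $C$ then
$wu=\sigma(u)w+\delta(u)$ defines maps $\sigma,\delta:C\to C$. Comparing
$w(uv)$ with $(wu)v$ shows that $\sigma$ is an endomorphism and $\delta$ is a
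$\sigma$-derivation, so $\sum Cw^i=C[w;\sigma,\delta]$.

(i) By Theorem~\ref{main}(i) and the relations, this applies to $w=x_2$ over
$k[x_3]$, where the endomorphism is the identity, and then to $w=x_1$. In the
second step $\sigma(x_3)=x_3$ and $\sigma(x_2)=x_2-2tx_3$. So $\sigma$
preserves leading terms in $x_2$ and is bijective.

(ii) The $n$th term of the filtration is spanned by the monomials
$x_3^ix_2^jx_1^\ell$ of degree at most $n$. For $e=0$ this is
Lemma~\ref{span}(i). For $e=1$ it holds because each relation interchanges
two letters, up to a scalar and a shorter word. By Theorem~\ref{main}(i), the
monomials $y_3^iy_2^jy_1^\ell$ in the leading parts $y_i$ of the $x_i$ form a
basis of $\gr T$. The displayed relations are the leading parts of
\eqref{Q1}--\eqref{Q3}, so the first paragraph applies to $y_2$ and then to
$y_1$. The two endomorphisms multiply generators by units of $k$ and are
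therefore bijective. The relations suffice to express any word in terms of
the basis, so they are defining relations.
\end{proof}

\begin{rmk}
The four algebras of \cite{JS} arise as follows, the numbering being that of
the arXiv version.
\begin{center}
\begin{tabular}{llll}
$S$ & Example & Base ring and parameter & Statements in \cite{JS}\\ \hline
$V_t(\mathfrak g)$ & \ref{env} & $k=\F[t]$ & 5.1\\
$V(\mathfrak g)$ & \ref{env} & $k=\F$, $t=1$ & 5.3\\
$W_Q$ & \ref{torus} & $k=\F[Q^{\pm1}]$, $q=Q$ & 6.1--6.5\\
$W_q$ & \ref{torus} & $k=\F$, $q\neq0$ & 6.6
\end{tabular}
\end{center}
All the listed statements are contained in Theorem~\ref{main} and
Corollary~\ref{ore}. The condition $2\neq0$ in Example~\ref{env}, which is
also imposed in \cite{JS}, cannot be dropped. Without it $y$ is invariant,
whereas every element of the algebra generated by $y^2$, $x+x^{-1}$ and
$yx-yx^{-1}$ has its coefficient of $x^0$ in $k[y^2]$ when $t=0$.
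\end{rmk}

\begin{rmk}
The commutative cases $k=\F$ with $t=0$ or $q=1$ are included in
Theorem~\ref{main}. There $T=\F[x_1,x_2,x_3]$ and $g$ becomes
\[
f=(4-x_3^2)x_1+x_2^2\qquad\text{or}\qquad
f=x_1x_2x_3-x_1^2-x_2^2-x_3^2+4.
\]
Now take $k=\F[t]$, or $k=\F[Q^{\pm1}]$ and $t=Q-1$. Both $T$ and $T/gT$ are
domains in which $t\neq0$. Dividing commutators by $t$ and reducing modulo
$t$, the relations give $\{x_1,x_2\}=\partial f/\partial x_3$ and its cyclic
permutations. So $T$ quantizes this Poisson bracket and $S^\theta$ quantizes
the surface $f=0$. The isomorphisms in the Poisson, quantized and deformed
rows of \cite[Figure 1]{JS} are thus all instances of
Theorem~\ref{main}(iii).
\end{rmk}

\end{document}
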